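\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spectral curves and closed hypersurfaces]{Classification of spectral plane curves and non-spectrality of closed hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 42C30, 28A75}
\keywords{Spectral measures, tight frames, rectifiable curves, tempered distributions}

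\begin{abstract}
We find all compact connected planar sets of finite length whose arc-length measure has an orthogonal basis, or a tight frame, of exponentials. They are the graphs of Lipschitz functions whose derivative has constant modulus. We also show that the surface measure of a compact set of finite area that separates $\RR^d$, $d\ge2$, never has a tight frame of exponentials. This proves, without any smoothness assumption, the conjecture of Kolountzakis and Lai that closed plane curves are not spectral. In higher codimension the statement fails: we construct rectifiable Jordan curves with a tight frame of exponentials in $\RR^3$ and with an orthogonal basis of exponentials in $\RR^4$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\mu\neq0$ be a finite positive measure of compact support in $\RR^d$ and write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. One calls $\mu$ {\bf spectral}, with {\bf spectrum} $\Lambda$, if $\{e_\lambda:\lambda\in\Lambda\}$ is an orthogonal basis of $L^2(\mu)$. More generally, $\mu$ is {\bf tight-frame spectral} if, for some countable $\Lambda\subset\RR^d$ and some $A>0$,
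\begin{equation}\label{tight}
\sum_{\lambda\in\Lambda}|\ft{f\mu}(\lambda)|^2=A\int|f|^2\,d\mu,\qquad f\in L^2(\mu),
\end{equation}
where $\ft{f\mu}(\xi)=\int fe_{-\xi}\,d\mu$. The subject began with Fuglede's conjecture \cite{Fug} that a set carries a spectral Lebesgue measure exactly when it tiles by translations. This is false in general \cite{Tao,Zhang} and true for convex bodies \cite{LM}. The first singular spectral measures without atoms were the Cantor measures of Jorgensen and Pedersen \cite{JP}.

This paper is about length and area measures. Lev \cite{Lev} observed that small spherical caps have Fourier frames. Iosevich, Lai, Liu and Wyman \cite{ILLW} proved that boundaries of polytopes have Fourier frames, and that smooth convex boundaries of positive curvature do not. The negative result was extended to hemispheres by Chen and Liu \cite{CL}. Fan and Liu \cite{FL} extended it to closed smooth convex surfaces of finite type with at most one vanishing principal curvature at each point. These arguments exclude all frames, so they cannot decide the spectrality of polytopes or of short arcs. For two line segments, the work begun by Lai, Liu and Prince \cite{LLP} has led to a full answer; see \cite{KW,KSW,Wu}.

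The work closest to ours is that of Kolountzakis and Lai \cite{KL}. They proved that three kinds of planar sets are not tight-frame spectral: closed polygonal lines, three segments issuing from one point, and smooth closed curves of positive curvature with finitely many self-intersections, all transverse. They conjectured that no piecewise smooth closed curve is spectral \cite[Conjecture 2]{KL}, and they left open the classification of spectral curves.

Our first theorem proves this conjecture, together with its analogue for hypersurfaces in all dimensions. We write $\HH^s$ for Hausdorff measure.

\begin{theorem}\label{th:closed}
Let $d\ge2$ and let $K\subset\RR^d$ be a compact set such that $\HH^{d-1}(K)<\infty$ and $\RR^d\setminus K$ is disconnected. Then $\HH^{d-1}|_K$ is not tight-frame spectral. Neither is any measure $\mu\ge c\,\HH^{d-1}|_K$ with $c>0$.
\end{theorem}

This covers the boundary of every polytope, every convex body and every bounded Lipschitz domain. Our second theorem is the classification of connected curves in the plane.

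\begin{theorem}\label{th:plane}
Let $K\subset\RR^2$ be compact and connected, with $0<\HH^1(K)<\infty$, and let $\mu=\HH^1|_K$. The following are equivalent.
\begin{enumerate}
\item $\mu$ is tight-frame spectral.
\item $\mu$ is spectral.
\item $\mu$ has a spectrum contained in a straight line.
\item After a rotation, $K$ is the graph of a Lipschitz function $f$ on a compact interval, and $|f'|$ is constant almost everywhere.
\end{enumerate}
\end{theorem}

Thus the spectral curves are the zigzags, such as the L-shape of \cite{LLP}, possibly with infinitely many turns. Connectedness is needed, since some spectral unions of segments have no line spectrum \cite[Theorem 5]{KSW}. However, \eqref{tight} passes to the restriction of $\mu$ to any set of positive measure, so Theorem \ref{th:plane} applies to each connected piece of a disconnected set.

\begin{corollary}\label{cor}
\begin{enumerate}
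\item If the image of a closed rectifiable plane curve contains a Jordan curve, then its arc-length measure, counted with or without multiplicity, is not tight-frame spectral.
\item If arc length on a finite union of regular $C^1$ arcs in the plane is tight-frame spectral, then all the arcs are line segments.
\end{enumerate}
\end{corollary}

The proviso in (1) only removes curves that retrace themselves, such as a segment run forth and back, which is spectral. Indeed, between two of its points a closed curve contains an outgoing arc and a returning arc, and these either coincide or contain a Jordan curve in their union. By (2), no circular arc is spectral, however short.

One would next expect that closed curves are non-spectral in every dimension. For rectifiable curves this is false, so codimension one is essential in Theorem \ref{th:closed}.

\begin{theorem}\label{th:space}
There is a rectifiable Jordan curve in $\RR^4$ whose arc-length measure is spectral. Its projection to $\RR^3$ is a rectifiable Jordan curve whose arc-length measure is tight-frame spectral.
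\end{theorem}

\subsection{Idea of the proofs.}
From \cite{KL} we take the plan of showing that the Fourier transform of $\delta_\Lambda=\sum_{\lambda\in\Lambda}\delta_\lambda$ vanishes near the origin, except at the origin itself. For a singular measure this is impossible. In \cite{KL} the vanishing comes from the tiling equation $\delta_\Lambda*|\ft\mu|^2=A$, which requires control of the regularity of $\mu*\wt\mu$, where $\wt\mu(E)=\mu(-E)$.

We instead apply \eqref{tight} to a normal vector field and a tangential one. These are orthogonal in $L^2(\mu)$. Their correlation is an intersection number, and so it is locally constant however rough $K$ may be.

For Theorem \ref{th:plane} we also need to exclude a third tangent direction lying between two others. We imitate a piece of the curve in the middle direction by a staircase made of pieces in the outer two. The staircase is longer, and \eqref{tight} turns this into a violation of Fatou's lemma.

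The curve in Theorem \ref{th:space} comes from Baire's theorem. Exponentials on it have so many weak limits that a basis can be selected by induction.

Section \ref{s:tools} collects the tools. Theorems \ref{th:closed}, \ref{th:plane} and \ref{th:space} are proved in Sections \ref{s:closed}, \ref{s:plane} and \ref{s:space}. Section \ref{s:open} discusses what remains open.

\section{Preliminaries}\label{s:tools}

In Sections \ref{s:tools}--\ref{s:plane} we assume \eqref{tight} and put $\nu=A^{-1}\delta_\Lambda$. A translate of $\Lambda$ also satisfies \eqref{tight}, so we may assume that $0\in\Lambda$. Polarization gives
\begin{equation}\label{parseval}
\int\ft{f\mu}\;\overline{\ft{g\mu}}\,d\nu=\int f\bar g\,d\mu,\qquad f,g\in L^2(\mu).
\end{equation}

\subsection{Size of the spectrum.} The first lemma is a standard counting argument.

\begin{lemma}\label{lm:count}
Let $E,B\subset\RR^d$ be Borel sets with $\mu(E)>0$. Suppose that, for some $x_0$ and $\eta$, we have $|(\xi-\eta)\cdot(x-x_0)|\le1/6$ for all $x\in E$ and $\xi\in B$. Then $\nu(B)\le4/\mu(E)$.
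\end{lemma}

\begin{proof}
For $f=e_\eta\one_E$ we have $|\ft{f\mu}|\ge\mu(E)/2$ on $B$. Apply \eqref{parseval} with $g=f$.
\end{proof}

In particular $N(R)=\sup_\eta\nu(B(\eta,R))$ is finite and $O(R^d)$ for $R\geq1$. Hence $\ip{\ft\nu}{\phi}=\int\ft\phi\,d\nu$ defines a tempered distribution. Its support is symmetric because $\nu$ is real. The next lemma is essentially \cite[Theorem 4]{KL}, and we include a short proof.

\begin{lemma}\label{lm:nogap}
If $\mu$ is not absolutely continuous, then $\ft\nu$ does not vanish on any punctured ball $B(0,r)\setminus\{0\}$.
\end{lemma}

\begin{proof}
By the differentiation theorem for measures, there is a point $x_0$ with $\mu(B(x_0,t))/t^d\to\infty$ as $t\to0$. Lemma \ref{lm:count} gives $N(R)=o(R^d)$.

Suppose that $\ft\nu=0$ on $B(0,r)\setminus\{0\}$. Take $\phi\in C_c^\infty(B(0,r))$ with $\ft\phi\ge0$ and $\ft\phi(0)>0$. Take $\chi\in C_c^\infty$ equal to $1$ near $0$, and put $\phi_R(x)=\phi(x)\chi(Rx)$. For $R\ge1$ we have $|\ft{\phi_R}(\xi)|\le CR^{-d}(1+|\xi|/R)^{-d-1}$. Therefore
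$$0<\ip{\ft\nu}{\phi}=\ip{\ft\nu}{\phi_R}=O(N(R)/R^d)\to0,$$
which is absurd.
\end{proof}

\subsection{Orthogonal vector fields.} For $\RR^d$-valued measures $\alpha,\beta$ of compact support, define the scalar measure
$$[\alpha,\beta]=\sum_{j=1}^d\alpha_j*\wt{\beta_j}.$$

\begin{lemma}\label{lm:fields}
Let $f,g\in L^2(\mu;\RR^d)$ satisfy $f\cdot g=0$ $\mu$-almost everywhere. If $[f\mu,g\mu]$ is a non-zero constant multiple of Lebesgue measure on an open set $U$, then $\ft\nu=0$ on $U$.
\end{lemma}

\begin{proof}
Let $\sigma=[f\mu,g\mu]$, so that $\ft\sigma=\sum_j\ft{f_j\mu}\,\overline{\ft{g_j\mu}}$. Applying \eqref{parseval} to $e_\eta f_j$ and $e_\eta g_j$, we obtain for every $\eta$
$$\int\ft\sigma(\xi-\eta)\,d\nu(\xi)=0,\qquad\int|\ft\sigma(\xi-\eta)|\,d\nu(\xi)\le\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)}.$$
For $\phi\in C_c^\infty(U)$ we have $\ft\phi*\ft\sigma=\ft{\phi\sigma}=c\ft\phi$ with $c\ne0$. By Fubini's theorem, $c\int\ft\phi\,d\nu=0$.
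\end{proof}

Suppose that $\Omega$ is a bounded open set and that the distributions $\nabla\one_\Omega$ and $\dv\beta$ are finite measures. Moving the derivatives across the convolution shows that $[\nabla\one_\Omega,\beta]$ is the function
\begin{equation}\label{bracket}
[\nabla\one_\Omega,\beta](x)=-\int\one_\Omega(x+y)\,d(\dv\beta)(y).
\end{equation}

\subsection{Facts from geometric measure theory.} We use two classical results.
\begin{itemize}
\item[(G1)] If $\Omega\subset\RR^d$ is open and $\HH^{d-1}(\partial\Omega)<\infty$, then $\nabla\one_\Omega$ is a measure and $|\nabla\one_\Omega|\le\HH^{d-1}|_{\partial\Omega}$ \cite[Proposition 3.62]{AFP}.
\item[(G2)] A compact connected set of finite $\HH^1$ measure is arcwise connected, and $\HH^1$ restricted to an arc is its arc-length measure \cite[\S3.2]{Fal}.
\end{itemize}

\section{Non-spectrality of closed hypersurfaces}\label{s:closed}

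\begin{proof}[Proof of Theorem \ref{th:closed}]
Suppose that $\mu\ge c\,\HH^{d-1}|_K$ satisfies \eqref{tight}. Since $d\ge2$, the complement of $K$ has a bounded component $\Omega$, and $\partial\Omega\subset K$. By (G1), $\nabla\one_\Omega=f\mu$ for a bounded vector field $f$. This measure is non-zero and is carried by a Lebesgue null set, so $\mu$ is not absolutely continuous. By Lemma \ref{lm:nogap}, it suffices to show that $\ft\nu$ vanishes near every non-zero point $x_0$ of the open set $\Omega-\Omega$.

Let $Y$ be a smooth vector field on $\RR^d$ with $\dv Y=0$. By the Poincar\'e lemma there is a smooth field $W$ of real antisymmetric matrices with $Y_j=\sum_i\partial_iW_{ij}$. Put $g=Wf$. Then $f\cdot g=0$, and by antisymmetry
$$\dv(g\mu)=\sum_{i,j}\partial_i(W_{ij}\,\partial_j\one_\Omega)=Y\cdot\nabla\one_\Omega.$$
So \eqref{bracket} gives
\begin{equation}\label{flux}
[f\mu,g\mu](x)=-\int\one_\Omega(x+y)\,Y(y)\cdot d\nabla\one_\Omega(y).
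\end{equation}
We will choose $Y$ so that this equals $-1$ near $x_0$.

Let $\Omega'=\Omega-x_0$ and fix $z\in\Omega\cap\Omega'$. Choose $p\in\Omega$ and $q\in\Omega'$ with
$$x_0\cdot(p+x_0)>\sup_{y\in\Omega}x_0\cdot y,\qquad x_0\cdot q<\inf_{y\in\Omega}x_0\cdot y.$$
Let $P_1$ be a polygonal path in $\Omega$ from $z$ to $p$, continued by the ray $p+[0,\infty)x_0$. Let $P_2$ be a polygonal path in $\Omega'$ from $z$ to $q$, continued by the ray $q-[0,\infty)x_0$. The boundary $\partial\Omega$ is at positive distance from the finite part of $P_1$ and from the ray of $P_2$. Hence, for small $\varepsilon>0$, we have $B(z,2\varepsilon)\subset\Omega$, and for all $y\in\partial\Omega$ and $x\in B(x_0,\varepsilon)$,
\begin{equation}\label{paths}
\begin{split}
\dist(y,P_1)\le\varepsilon\ &\Longrightarrow\ x+y\notin\Omega,\\
\dist(y,P_2)\le\varepsilon\ &\Longrightarrow\ x+y\in\Omega.
\end{split}
\end{equation}

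The vector measure on $P_k$ given by the unit tangent times arc length has divergence $\delta_z$. Let $Y_k$ be its convolution with a function $\theta\in C_c^\infty(B(0,\varepsilon))$ of integral $1$. Then $\dv Y_k=\theta(\cdot-z)$, so $Y=Y_1-Y_2$ is divergence free. By \eqref{flux} and \eqref{paths}, for $x\in B(x_0,\varepsilon)$,
$$[f\mu,g\mu](x)=\int Y_2\cdot d\nabla\one_\Omega=-\int_\Omega\dv Y_2=-1.$$
Lemma \ref{lm:fields} shows that $\ft\nu=0$ on $B(x_0,\varepsilon)$.
\end{proof}

\section{Classification of spectral plane curves}\label{s:plane}

In this section $K$ and $\mu=\HH^1|_K$ are as in Theorem \ref{th:plane}, and \eqref{tight} holds. An {\bf arc} is an injective map $\gamma:[0,L]\to K$, $L>0$, parametrized by arc length. A unit vector is a {\bf tangent direction} if it equals $\pm\gamma'(t)$ for some arc $\gamma$ and some $t\in(0,L)$. A unit vector $v$ is a {\bf gap direction} if, for some $\varepsilon>0$, $\ft\nu$ vanishes on
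$$\{x:0<|x|<\varepsilon,\ |x/|x|-v|<\varepsilon\}.$$
The gap directions form an open symmetric subset of the unit circle.

\subsection{Gap directions.}

\begin{lemma}\label{lm:turn}
Let $v$ be a unit vector. If $t\mapsto\det(v,\gamma(t))$ is not monotone for some arc $\gamma$, then $v$ is a gap direction.
\end{lemma}

\begin{proof}
Let $\ell(y)=\pm\det(v,y)$. After choosing the sign and passing to a subarc, we may assume that $\ell\circ\gamma$ takes the same value $h$ at $0$ and at $L$, and exceeds $h$ in between. The arc and the chord $C$ joining its endpoints bound a Jordan domain $\Omega\subset\{\ell>h\}$. By Green's theorem for rectifiable Jordan curves, $\nabla\one_\Omega=f\mu+\alpha$. Here $f$ is a unit normal field on the arc, extended by zero, and $\alpha$ is supported on $C$.

For $s<t$, let $g$ be the unit tangent field on $\gamma([s,t])$, extended by zero. Then $f\cdot g=0$ and $\dv(g\mu)=\delta_{\gamma(s)}-\delta_{\gamma(t)}$. By \eqref{bracket}, outside the compact set $C-\gamma([s,t])$ we have
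\begin{equation}\label{degree}
[f\mu,g\mu](x)=\one_\Omega(x+\gamma(t))-\one_\Omega(x+\gamma(s)).
\end{equation}

Fix a disc $B(z,r)\subset\Omega$ and a compact interval $J\subset(0,L)$ containing all $t$ with $\ell(\gamma(t))\ge h+r/2$. Let $0<|x|<\min\{r,\dist(C,\gamma(J))\}$. Suppose that $x/|x|$ is so close to $v$ that $\ell\ge h+r/2$ on $\overline\Omega\cap(z+\RR x)$.

Let $p$ be the first point of $\partial\Omega$ on the ray from $z$ in direction $-x$. Let $q$ be the last point of $\overline\Omega$ on the ray from $z$ in direction $x$. Then $p,q\in\gamma(J)$, $p+x\in\Omega$ and $q+x\notin\overline\Omega$. If $\gamma([s,t])$ is the subarc between $p$ and $q$, then \eqref{degree} is a constant $\pm1$ near $x$. By Lemma \ref{lm:fields}, $\ft\nu=0$ near $x$.
\end{proof}

The next lemma provides directions that are not gap directions. Step 2 of its proof adapts the removal of lines from $\supp\ft{\delta_\Lambda}$ in \cite[\S4]{KL}.

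\begin{lemma}\label{lm:nongap}
For every countable set $D$ of tangent directions, there is a unit vector outside $D$ that is not a gap direction.
\end{lemma}

\begin{proof}
Suppose that all unit vectors outside $D$ are gap directions. Put $\nu_R(B)=R^{-1}\nu(RB)$, so that $\ip{\ft{\nu_R}}{\Phi}=R\ip{\ft\nu}{\Phi(R\,\cdot)}$. Lemma \ref{lm:count}, applied to short arcs, gives $\nu_R(B(0,r))\le Cr$ for $r,R\ge1$. Hence, along some sequence $R\to\infty$, $\nu_R$ converges vaguely and in $\mathcal S'$ to a positive measure $\nu_\infty$. Fix $\chi\in C_c^\infty(\RR)$ equal to $1$ on $[-1,1]$.

{\bf Step 1: $\nu_\infty\neq0$.} We may take $(1,0)$ to be a gap direction. Then, for some $\delta>0$, $\ft\nu$ vanishes on $\{|x|<\delta,\ |x_2|<\delta|x_1|\}$. Choose $\phi\in C_c^\infty(-\delta/2,\delta/2)$ with $\ft\phi\ge0$ and $\ft\phi(0)>0$. For $R\ge1$, the function $\phi(x_1)\phi(Rx_2)(1-\chi(Rx_1))$ is supported in that set. With $\Phi_R(y)=\phi(y_1/R)\chi(y_1)\phi(y_2)$, it follows that
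\begin{align*}
\ip{\ft{\nu_R}}{\Phi_R}&=R\ip{\ft\nu}{\phi(x_1)\phi(Rx_2)}\\
&=\int\ft\phi(\xi_1)\ft\phi(\xi_2/R)\,d\nu(\xi)\ge A^{-1}\ft\phi(0)^2.
\end{align*}
The functions $\Phi_R$ converge in $\mathcal S$, so $\nu_\infty\ne0$.

{\bf Step 2.} {\it If $a$ is a tangent direction, $U$ is open and $\ft{\nu_\infty}=0$ on $U\setminus\RR a$, then $\ft{\nu_\infty}=0$ on $U$.}

Let $a=\pm\gamma'(t)$ and $r,M>0$. For large $R$, Lemma \ref{lm:count} applies to
$$E=\gamma\big([t,t+(7rR)^{-1}]\big),\qquad B=\{\xi:|\xi\cdot a|<rR,\ |\xi|<MR\},$$
and gives $\nu(B)\le28rR$. Letting $R\to\infty$ and then $M\to\infty$, we obtain $\nu_\infty\{|\xi\cdot a|<r\}\le28r$.

For $\Phi\in C_c^\infty(U)$ put $\Phi_\varepsilon(x)=\Phi(x)\chi(\det(a,x)/\varepsilon)$. Integration by parts in the direction $a$ gives $|\ft{\Phi_\varepsilon}(\xi)|\le C\varepsilon(1+|\xi\cdot a|)^{-2}$. Thus $\ip{\ft{\nu_\infty}}{\Phi}=\ip{\ft{\nu_\infty}}{\Phi_\varepsilon}=O(\varepsilon)$, which proves the assertion.

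{\bf Step 3.} Let $Z$ be the closure of $\{x/|x|:0\ne x\in\supp\ft{\nu_\infty}\}$. It contains no gap direction, so it is a countable compact subset of $D$. If $Z\ne\emptyset$, it has an isolated point $a$. Step 2, applied to a narrow open cone around the ray through $a$, then shows that $a\notin Z$. Hence $Z=\emptyset$. Now Step 2 with $U=\RR^2$ gives $\nu_\infty=0$, contrary to Step 1.
\end{proof}

\subsection{Staircases.}

\begin{lemma}\label{lm:stairs}
Let $\gamma$ be an arc and let $T$ be the essential range of $\gamma'$. If $a,b\in T$ are linearly independent and $p,q>0$, then $\tau=pa+qb$ does not belong to $T\cup(-T)$.
\end{lemma}

\begin{proof}
Suppose it does. Let $\gamma_0$ be $\gamma$ or its reversal, chosen so that $\tau$ is in the essential range of $\gamma_0'$. Since $a,b,\tau$ are unit vectors, $p+q>1$. Fix $\theta\in(0,1)$ with $\kappa=\theta(p+q)>1$.

{\bf The model.} For $h>0$ and $k\in\ZZ$ consider the segments
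\begin{align*}
S_{2k}&=kh\tau+[0,\theta ph]\,a,\\
S_{2k+1}&=\big(k+\tfrac{1-\theta}2\big)h\tau+\theta ph\,a+[0,\theta qh]\,b.
\end{align*}
Each segment begins at the end of the preceding one, shifted by $\frac{1-\theta}2h\tau$. So there is $C=C(p,q,\theta)\ge1$ with the following property: for $i<j$, both coordinates in the basis $a,b$ of any point of $S_j-S_i$ lie between $(j-i)h/C$ and $C(j-i)h$.

Let $\Sigma$ be the set of vectors whose two coordinates are positive, with ratio between $(2C)^{-2}$ and $(2C)^2$. For a unit vector $v\in\Sigma$, the numbers $\det(v,a)$ and $\det(v,b)$ have opposite signs. Hence $v$ is a gap direction, by Lemma \ref{lm:turn}. By compactness there is $r>0$ such that $\Sigma\cap B(0,r)$ is disjoint from $\supp\ft\nu$.

{\bf Pieces of the curve.} Let $\varepsilon>0$ be small in terms of $a,b,p,q,\theta$. Choose $s_a,s_b\in(0,L)$ with $|\gamma'(s_a)-a|<\varepsilon$ and $|\gamma'(s_b)-b|<\varepsilon$. There is a set $E$ of positive measure and arbitrarily small diameter such that
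\begin{equation}\label{flat}
|\gamma_0(t)-\gamma_0(s)-(t-s)\tau|\le\varepsilon|t-s|,\qquad s,t\in E.
\end{equation}
Indeed, each $s$ with $|\gamma_0'(s)-\tau|<\varepsilon$ satisfies this inequality for all $t$ within $1/n$ of $s$, for some $n$. One $n$ serves a set of positive measure, and we intersect that set with a short interval.

Let $h$ be small and put $E_k=E\cap[kh,(k+1)h)$. We use only those $k$ with $|E_k|>0$. Pick $t_k\in E_k$ and let $z_k=\gamma_0(t_k)-t_k\tau$. Let $\Gamma_{2k}$ and $\Gamma_{2k+1}$ be the translates of
$$\gamma([s_a,s_a+\theta ph])\quad\text{and}\quad\gamma([s_b,s_b+\theta qh])$$
that start at the initial points of $z_k+S_{2k}$ and $z_k+S_{2k+1}$, respectively. They stay within $\varepsilon(p+q)h$ of these segments. Also $|z_k-z_l|\le2\varepsilon|k-l|h$, by \eqref{flat}.

So, for $i<j$, every point of $\Gamma_j-\Gamma_i$ is within $2\varepsilon(1+p+q)(j-i)h$ of $S_j-S_i$. As $\varepsilon$ is small, its coordinates lie between $(j-i)h/(2C)$ and $2C(j-i)h$. Moreover $(j-i)h\le2\diam E+3h$. Taking $\diam E$ and $h$ small, we obtain
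\begin{equation}\label{apart}
\Gamma_j-\Gamma_i\subset\Sigma\cap B(0,r),\qquad i<j.
\end{equation}

{\bf The contradiction.} Put $w_k=|E_k|/(\kappa h)\le1/\kappa$. For $j\in\{2k,2k+1\}$ let $\rho_j$ be $w_k$ times arc length on $\Gamma_j$. Translation does not change $|\ft{\rho_j}|$, so \eqref{parseval} gives $\int|\ft{\rho_j}|^2d\nu=w_k^2\HH^1(\Gamma_j)$.

For $i<j$ we have $\int\ft{\rho_j}\,\overline{\ft{\rho_i}}\,d\nu=0$. To see this, note that by \eqref{apart} the distribution $\ft\nu$ annihilates fine mollifications of $\rho_j*\wt{\rho_i}$, and apply dominated convergence. Hence $\rho^h=\sum_j\rho_j$ satisfies
$$\int|\ft{\rho^h}|^2\,d\nu=\sum_kw_k^2\kappa h=\sum_kw_k|E_k|\le|E|/\kappa.$$

The measure $\rho_{2k}+\rho_{2k+1}$ has mass $|E_k|$ and lies within $O(h)$ of $\gamma_0(t_k)$. Therefore $\rho^h$ converges weakly to $\rho=\mu|_{\gamma_0(E)}$ as $h\to0$. By \eqref{parseval} and Fatou's lemma,
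$$|E|=\int|\ft\rho|^2\,d\nu\le|E|/\kappa<|E|.\qedhere$$
\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem \ref{th:plane}]
Assume (4). Projection to the horizontal axis is injective on $K$ and sends $\mu$ to a multiple of Lebesgue measure on an interval $I$. So $|I|^{-1}\ZZ\times\{0\}$ is a spectrum, as in \cite[Theorem 1.2]{KW}. This gives (3), and (3)$\Rightarrow$(2)$\Rightarrow$(1) is clear.

Assume (1). Since $K$ has finite length, the segments contained in $K$ have only countably many directions. By Lemma \ref{lm:nongap}, some $v$ is neither a gap direction nor parallel to such a segment. Along every arc, $\det(v,\cdot)$ is then non-constant, and it is monotone by Lemma \ref{lm:turn}. By (G2) it is injective on $K$. Thus $K$ is homeomorphic to an interval, and so it is the image of an arc $\gamma$.

Let $T$ be the essential range of $\gamma'$. Three pairwise independent vectors in $T$ would satisfy a linear relation with non-zero coefficients. Two of these coefficients would have the same sign, contradicting Lemma \ref{lm:stairs}. Hence $T$ lies in two lines through the origin. In particular $T$ is finite and consists of tangent directions.

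By Lemma \ref{lm:nongap}, some $v'\notin T\cup(-T)$ is not a gap direction. By Lemma \ref{lm:turn}, $\det(v',\cdot)$ has a single strict sign on $T$. So $T=\{a,b\}$ with $a\ne-b$, where possibly $a=b$. Rotate so that $a+b$ points along the positive horizontal axis. Then the first coordinate of $\gamma'$ is a positive constant almost everywhere, and the second has constant modulus. This is (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), apply Theorem \ref{th:closed} to the Jordan curve. For (2), apply Theorem \ref{th:plane} to each arc. A continuous unit tangent with at most two values is constant.
\end{proof}

\section{Closed spectral curves in higher dimensions}\label{s:space}

\subsection{A generic curve.}
Let $X=[0,16]$ and $I_k=[4k-4,4k]$ for $k=1,\dots,4$. A {\bf colouring} is a measurable partition $X=X_1\cup\dots\cup X_4$, modulo null sets, with $|X_j\cap I_k|=1$ for all $j,k$. Colourings form a complete metric space, the distance being the measure of the set on which they disagree.

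Let $s_1$ take the values $1,-1,-1,1$ on $I_1,\dots,I_4$, and let $s_2=s_3$ take the values $1,1,-1,-1$. A colouring defines a closed Lipschitz curve $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ by
$$\gamma_j(t)=\int_0^ts_j\one_{X_j}.$$
The following lemma uses the category method with which Kaufman \cite{Kau} produced Kronecker sets.

\begin{lemma}\label{lm:baire}
There is a colouring with the following properties.
\begin{enumerate}
\item Every $X_j$ meets every subinterval of $X$ in positive measure.
\item For $j\le3$ and every measurable $g$ with $|g|=1$, there are integers $M_n\to\infty$ such that $e^{2\pi iM_n\gamma_j}\to g$ in $L^2(X\setminus X_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed interval, the condition in (1) is open and dense. Now fix $j\le3$, an integer $n\geq1$ and a unimodular step function $g$. The colourings for which
$$\int_{X\setminus X_j}|e^{2\pi iM\gamma_j}-g|^2<1/n\quad\text{for some integer }M>n$$
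form an open set. We show that it is dense. The lemma then follows from Baire's theorem, since $g$ may be restricted to a countable dense family.

Any colouring is close to one made of finitely many monochromatic intervals, such that $g$ is constant on each of them and every $I_k$ ends with an interval of colour $j$. Take $M$ large and go through $I_k$ from left to right. In each interval whose colour is not $j$, give colour $j$ to an initial piece of length less than $1/M$. Choose this length so that $e^{2\pi iM\gamma_j}=g$ on the rest of the interval, where $\gamma_j$ is constant. Finally, recolour an end piece of $I_k$ to restore the measure of each colour. The colouring has changed on a set of measure $O(1/M)$, and the integral above is now $O(1/M)$.
\end{proof}

Fix such a colouring. By (1), $\gamma_1$ and $\gamma_2$ are strictly monotone on each $I_k$. So $(\gamma_1,\gamma_2)$ joins the points $(0,0),(1,1),(0,2),(-1,1),(0,0)$ through the interiors of four different unit squares. It is therefore a Jordan curve.

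Put $X'=X_1\cup X_2\cup X_3$ and $Y=X_4$. We say that a function {\bf misses a colour} if it vanishes on $X_1$, $X_2$ or $X_3$. From now on, an {\bf exponential} is a function $e_\lambda\circ\gamma$ with $\lambda\in\ZZ^3$. These functions have the following property.

\begin{itemize}
\item[(P)] If $h$ is a function on $X'$ that misses a colour, $|h|\le1$, and $Z$ is unimodular on $Y$, then some sequence of exponentials converges to $h$ weakly in $L^2(X')$ and to $Z$ in the norm of $L^2(Y)$.
\end{itemize}

To see this, let $h$ vanish on $X_j$. The map $\gamma_j$ sends Lebesgue measure on $X_j$ to an absolutely continuous measure. So $e^{2\pi iM\gamma_j}\to0$ weakly in $L^2(X_j)$, by the Riemann--Lebesgue lemma. On $X'\setminus X_j$, the function $h$ is a weak limit of unimodular functions, because the measure has no atoms. Lemma \ref{lm:baire}(2) and a diagonal argument now give (P).

\subsection{Adding orthogonal exponentials.}
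Let $c=10^{-4}$, and let $m$ be the multiple of Lebesgue measure on $X'$ that has mass $c$. A {\bf weight} is a measure $\rho$ on $Y$ of mass $1-c$ whose density lies between two positive constants. We will build a tight frame on $X'$ and use $Y$ to hold its Naimark complement.

The {\bf products} of a finite set $F$ of functions are the constant $1$ and the functions $e\overline{e'}$, for ordered pairs of distinct $e,e'\in F$. A pair $(F,\rho)$ is {\bf admissible} if $F$ is a finite set of exponentials that is orthonormal in $L^2(m+\rho)$ and whose products are linearly independent on $Y$. In that case $F$ itself is linearly independent on $Y$.

\begin{lemma}\label{lm:extend}
Let $(F,\rho)$ be admissible. Let $h\in L^\infty(X)$ miss a colour, be orthogonal to $F$ in $L^2(m+\rho)$, and satisfy $0<\|h\|_{m+\rho}^2<1-c$. For every large even $N$ there are unimodular functions $Z_1,\dots,Z_N$ on $Y$ with the following properties.
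\begin{enumerate}
\item Choose exponentials $E_1,\dots,E_N$ one after another, each $E_l$ far enough along the sequence that {\rm(P)} gives for $h/\sqrt N$ and $Z_l$. Then $(F\cup\{E_1,\dots,E_N\},\rho')$ is admissible for a weight $\rho'$ whose density is uniformly as close as we wish to that of $\rho$.
\item If $h=0$ on $X'$, then $\|N^{-1/2}\sum_lZ_l-h\|_\rho^2=1-c-\|h\|_\rho^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will arrange that the products of $F\cup\{Z_1,\dots,Z_N\}$ are linearly independent on $Y$ and that, for $g\in F\cup\{h\}$ and $l\ne l'$,
\begin{equation}\label{moments}
\ip{Z_l}{g}_\rho=\frac{\ip hg_\rho}{\sqrt N},\qquad\ip{Z_l}{Z_{l'}}_\rho=-\frac{\|h\|_m^2}N.
\end{equation}
By the intermediate value theorem there is $p\in(\frac12\|h\|^2_{m+\rho},1)$ with
$$\|h\|_\rho^2/p+\tfrac{N-1}N\|h\|_m^2=p(1-c).$$
For large $N$ we can write $h/(p\sqrt N)=(U_1+U_2)/2$ on $Y$, with $U_1,U_2$ unimodular.

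We first choose the $Z_l$ at random. With probability $p$, a uniformly chosen half of them equal $U_1$ and the others equal $U_2$. With probability $1-p$, they are independent uniformly distributed cube roots of unity. Then $\EE Z_l=h/\sqrt N$ and $\EE|\sum_lZ_l|^2=N|h|^2/p+(1-p)N$. By symmetry,
$$\EE Z_l\overline{Z_{l'}}=\frac{|h|^2/p-p}{N-1},\qquad l\neq l'.$$
So \eqref{moments} holds in expectation. The functions $1$, $Z_l$, $\overline{Z_l}$, $Z_l\overline{Z_{l'}}$ are distinct characters of the group of $N$-tuples of cube roots of unity. Since $(F,\rho)$ is admissible, no non-trivial linear relation among the products holds for all outcomes. Thus their expected Gram matrix in $L^2(\rho)$ is positive definite.

There are finitely many outcomes $\omega$, with probabilities $p_\omega$. Given finitely many $\phi\in L^1(\rho)$, Lyapunov's convexity theorem yields a partition of $Y$ into sets $Y_\omega$ with $\int_{Y_\omega}\phi\,d\rho=p_\omega\int\phi\,d\rho$ for all these $\phi$. Use the outcome $\omega$ on $Y_\omega$. We obtain non-random functions $Z_l$ for which the integrals in \eqref{moments} and the Gram matrix equal their expected values. Part (2) follows from \eqref{moments} by expanding the square.

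Now choose the $E_l$ and put $F'=F\cup\{E_1,\dots,E_N\}$. For $g\in F$, the number $\ip{E_l}g_{m+\rho}$ is close to $\ip hg_{m+\rho}/\sqrt N=0$. For $l'<l$, the number $\ip{E_l}{E_{l'}}_m$ is close to $\ip h{E_{l'}}_m/\sqrt N$, and hence to $\|h\|_m^2/N$. By \eqref{moments}, $F'$ is as nearly orthonormal in $L^2(m+\rho)$ as we wish. Also the Gram matrix of its products in $L^2(\rho)$ is close to a fixed invertible matrix.

Hence there is a unique linear combination $\psi$ of these products such that
$$\int\psi\,d\rho=0,\qquad\int\psi\,e\overline{e'}\,d\rho=-\ip e{e'}_{m+\rho}\quad(e,e'\in F',\ e\ne e'),$$
and $\|\psi\|_\infty$ is as small as we wish. The function $\bar\psi$ satisfies the same equations, so $\psi$ is real. Take $\rho'=(1+\psi)\rho$.
\end{proof}

\subsection{Completeness.}
On $L^2(m)$, let $Q_j$ be multiplication by $\one_{X_j}$ for $j\le3$. Write $(u\otimes u)f=\ip fu_m\,u$ and
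$$R_F=I-\sum_{e\in F}e\otimes e.$$
We must make $R_F$ tend to zero. The point is to keep it nearly block diagonal, since it can then be reduced using only functions that miss a colour.

\begin{proof}[Proof of Theorem \ref{th:space}]
Fix sequences of bounded functions $(f_n)_{n\ge1}$, dense in $L^2(m)$, and $(g_n)_{n\ge1}$, dense in $L^2(Y)$. Assume that each $g_n$ occurs infinitely often. We construct the following objects by induction:
\begin{itemize}
\item admissible pairs $(F_n,\rho_n)$, with $F_n$ increasing;
\item increasing finite-dimensional spaces $V_n\subset L^\infty(m)$, invariant under the $Q_j$;
\item positive invertible operators $D_n$ on $L^2(m)$ that commute with the $Q_j$, equal $I$ on $V_n^\perp$, and satisfy
\begin{equation}\label{invariant}
\|D_n^{-1/2}R_{F_n}D_n^{-1/2}-I\|\le1/6.
\end{equation}
\end{itemize}
Start with $F_1=\emptyset$, $V_1=\{0\}$, $D_1=I$ and any weight $\rho_1$.

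{\bf Step 1: a decomposition.} Choose $V=V_{n+1}$ to contain $V_n$, $f_n$ and the restrictions of the elements of $F_n$ to $X'$. Let $D=D_{n+1}$ equal $D_n/2$ on $V$ and $I$ on $V^\perp$. The operator $S=R_{F_n}-D$ vanishes on $V^\perp$. On $V$ we have $D_n^{-1/2}SD_n^{-1/2}=\frac12I+\Delta$, where $\|\Delta\|\le\frac16$. The latter operator is the sum, over $1\le i<j\le3$, of
$$\tfrac14(Q_i+Q_j)+\tfrac12(Q_i\Delta Q_i+Q_j\Delta Q_j)+(Q_i\Delta Q_j+Q_j\Delta Q_i).$$
Each summand is positive semidefinite, because $\frac1{12}+\frac16=\frac14$, and its range lies in $(Q_i+Q_j)V$. Therefore
$$S=\sum_{i=1}^sh_i\otimes h_i,$$
where the $h_i\in V$ are non-zero and each misses a colour. By splitting terms into equal parts we may assume that $\ip{D^{-1}h_i}{h_i}\le\frac12$. Note also that $\|D^{-1/2}SD^{-1/2}\|\le\frac43$.

{\bf Step 2: the new exponentials.} We apply Lemma \ref{lm:extend} successively to extensions of $h_1,\dots,h_s$ to $X$, which are specified below. We then apply it at most once more, to a function vanishing on $X'$.

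On $X'$, the $k$-th new exponential has the form $u_k+b_k$. Here $u_k$ is its target in (P), and $b_k$ is taken from a weakly null sequence with $\|b_k\|_m^2\le4c$. Since $D^{-1/2}-I$ has finite rank, by going far enough along these sequences we ensure that
$$\|D^{-1/2}b_k\|^2\le5c,\qquad|\ip{D^{-1/2}b_k}{D^{-1/2}b_l}|\le2^{-k}c\quad(l<k).$$
Let $H$ and $B$ be the operators whose columns are the $u_k$ and the $b_k$ chosen so far, and let $F$ be the current set of exponentials. Then $HH^*\le S$ and
$$R_F=D+(S-HH^*)-(HB^*+BH^*+BB^*).$$
We have $\|D^{-1/2}H\|^2\le\frac43$. Summing the rows of the Gram matrix gives $\|D^{-1/2}B\|^2\le6c$. Consequently
$$\|D^{-1/2}(HB^*+BH^*+BB^*)D^{-1/2}\|\le2\sqrt{8c}+6c<\tfrac16.$$
So $R_F\ge\frac56D$ at every moment. After $h_s$ has been used we have $HH^*=S$, and \eqref{invariant} holds for $n+1$ from then on.

It remains to specify the functions. Let $(F,\rho)$ be the current pair, and let $P$ be the orthogonal projection of $L^2(m+\rho)$ onto $F^\perp$. When the turn of $h_i$ comes, extend $R_F^{-1}h_i$ by zero to $Y$ and put $h=PR_F^{-1}h_i$. This function equals $h_i$ on $X'$, and on $Y$ it is a linear combination of elements of $F$. Moreover
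$$0<\|h\|^2_{m+\rho}=\ip{R_F^{-1}h_i}{h_i}\le\tfrac65\cdot\tfrac12<1-c.$$
So Lemma \ref{lm:extend} applies to $h$.

In the last application we take $h=0$ on $X'$. On $Y$ we take a multiple of the component of $g_n$ orthogonal to $F$ in $L^2(\rho)$; if this component is zero, we omit the step. Choose the multiple so that $\|h\|^2_\rho$ is just below $1-c$. By Lemma \ref{lm:extend}(2), we can then ensure that $g_n$ is within $1/n$ of the span of $F_{n+1}$ in $L^2(Y)$.

{\bf Step 3: the limit.} Take the changes of weight so small that the densities of $\rho_n$ converge uniformly to the density of a weight $\rho$. Then $F=\bigcup_nF_n$ is orthonormal in $L^2(m+\rho)$. For $f\in V_k$ and $n\ge k$,
$$0\le\ip{R_{F_n}f}f\le\tfrac76\ip{D_nf}f=\tfrac76\,2^{k-n}\ip{D_kf}f\longrightarrow0.$$
By density and Bessel's inequality,
\begin{equation}\label{final}
\sum_{e\in F}|\ip fe_m|^2=\|f\|_m^2,\qquad f\in L^2(m).
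\end{equation}
So the closed span of $F$ in $L^2(m+\rho)$ contains every function vanishing on $Y$. A function orthogonal to $F$ therefore vanishes on $X'$. It vanishes on $Y$ as well, because the restrictions of the elements of $F$ span a dense subspace of $L^2(Y)$. Hence $F$ is an orthonormal basis of $L^2(m+\rho)$.

The arc-length measure of the Jordan curve $\gamma$ in $\RR^3$ is the image of $\frac{12}cm$. It is tight-frame spectral by \eqref{final}. Finally, put
$$\gamma_4(t)=\frac{12}c\int_0^ts_4\,d\rho,$$
where $s_4=\pm1$ changes sign once, at the point that bisects $\rho$. Then $(\gamma,\gamma_4)$ is a rectifiable Jordan curve in $\RR^4$, and its arc-length measure is the image of $\frac{12}c(m+\rho)$. The frequencies of $F$, with fourth coordinate $0$, form a spectrum for it.
\end{proof}

\section{Discussion and open questions}\label{s:open}

\subsection{The support conjecture.}
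Conjecture 1 of \cite{KL} was proposed as a route to closed curves. It asserts that $\supp\ft{\delta_\Lambda}\setminus\{0\}$ avoids $\supp(\mu*\wt\mu)$. This fails even in the interior of the latter set, so a criterion such as Lemma \ref{lm:fields} has to take its place.

To see this, enumerate the pairs $(I_n,J_n)$ of rational subintervals of $[0,1]$. Choose disjoint nowhere dense compact sets $C_n\subset I_n$ of positive measure. Let $g$ equal the midpoint of $J_n$ on $C_n$, and $0$ off $\bigcup_nC_n$. The image $\mu$ of Lebesgue measure on $[0,1]$ under $t\mapsto(t,g(t))$ is singular and has the spectrum $\Lambda=\ZZ\times\{0\}$. Its support is $[0,1]^2$. Thus $\supp(\mu*\wt\mu)=[-1,1]^2$, whereas $\supp\ft{\delta_\Lambda}=\ZZ\times\RR$.

\subsection{Curves in space.}
Theorem \ref{th:space} leaves two cases undecided. Our orthogonal basis uses a fourth coordinate that the frequencies do not see, and our curves are not smooth on any subarc.

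\begin{question}
Is there a spectral rectifiable Jordan curve in $\RR^3$?
\end{question}

\begin{question}
Can a smooth Jordan curve in $\RR^d$, $d\ge3$, be spectral or tight-frame spectral?
\end{question}

\subsection{Disconnected curves.}
By Theorem \ref{th:plane}, each connected piece of a spectral planar set of finite length is a zigzag. We do not decide which arrangements of zigzags are spectral. For collinear segments this is already the problem of describing the spectral finite unions of intervals in $\RR$.

\end{document}
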